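\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\g}{\mathfrak}
\newcommand{\ood}{{\overline{1}}}
\newcommand{\eev}{{\overline{0}}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\sseq}{\subseteq}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathscr H}
\newcommand{\cV}{\mathscr V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
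\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nelson's theorem in infinite dimensions]{Nelson's theorem on analytic vectors for infinite dimensional Lie groups and supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous unitary representation of a Banach--Lie group or supergroup becomes analytic when it is restricted along a morphism of Hilbert--Schmidt type. No larger Schatten class has this property. We also prove that analytic vectors are dense in every continuous unitary representation of a nuclear BCH--Lie group with a multiplicatively convex Lie algebra. This class contains loop groups, gauge groups and their central extensions, and for the corresponding supergroups the categories of smooth and of analytic representations coincide. Under separability assumptions, all of these representations are direct integrals of irreducible analytic ones. The proofs rest on a Laplacian in infinitely many variables which satisfies a dimension free regularity estimate. As an application, we show that every continuous unitary representation of the Virasoro group, or of the diffeomorphism group of a compact real analytic manifold, has a dense space of vectors which are analytic for all real analytic vector fields.
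\end{abstract}

\maketitle

\section{Introduction}

Unitary representations of loop groups, of the Virasoro group, and of their super analogues \cite{KaTo} are usually studied through the Lie algebra or superalgebra. For a finite dimensional Lie group this practice is justified by Nelson's theorem \cite{Nel}: every continuous unitary representation $(\pi,\cH)$ has a dense subspace $\cH^\omega$ of analytic vectors. The larger space $\cH^\infty$ of smooth vectors does not serve the same purpose, because the matrix coefficient of a smooth vector is not determined by its derivatives at the identity. In infinite dimensions Neeb established one half of the correspondence between the group and its Lie algebra. For a simply connected BCH--Lie group, every positive analytic functional on the enveloping algebra comes from a unitary representation \cite{Ne3}. The other half, the existence of analytic vectors, is false in general.

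In \cite{MNS}, Merigon, Neeb and Salmasian extend the approach of \cite{CCTV} to a Banach--Lie supergroup $(G,\g g)$. They construct restriction functors for the categories $\Rep^\infty(G,\g g)$ and $\Rep^\omega(G,\g g)$ of smooth and analytic unitary representations, and they embed the second category into the first. They also exhibit two pathologies of abelian Banach--Lie groups. A smooth representation can have no nonzero analytic vector \cite[App.~A]{MNS}, and an analytic representation need not come from a measure on the set of continuous characters \cite[App.~B]{MNS}. A continuous representation need not even have a nonzero differentiable vector \cite{BeNe,Ne2}. These examples raise the following two questions.
\begin{enumerate}
\item[(i)] For which infinite dimensional Lie groups is every continuous unitary representation analytic? For which supergroups is $\Rep^\omega(G,\g g)=\Rep^\infty(G,\g g)$?

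The groups for which this is known are listed in \cite[Sec.~1]{Ne3}. They are the nuclear vector groups, by Minlos' theorem \cite{Mi}, the nuclear Heisenberg groups, by the work of Reed and Hegerfeldt \cite{Re,He}, and certain direct limits of finite dimensional groups \cite{Sam}. Zellner obtained analytic vectors for semibounded representations of Banach--Lie groups \cite{Ze}. Results on smooth vectors can be found in \cite{Si,Da,Sh,Ze}. To our knowledge the question has remained open for the loop group of $\mathrm{SU}(2)$, even for representations which are assumed to be smooth.

\item[(ii)] Does restriction improve a representation? More precisely, which morphisms $H\to G$ of Banach--Lie groups turn all continuous unitary representations of $G$ into representations of $H$ that are analytic and decompose into irreducibles?

For the additive groups of Hilbert spaces, Sazonov's theorem \cite{Saz} shows that these are the Hilbert--Schmidt operators. Its proof uses the joint spectral measure, which is not available for nonabelian groups.
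\end{enumerate}

The main goal of this article is to answer both questions for large classes of nonabelian groups and supergroups, with no positivity or smoothness assumption on the representation. We prove the following statements.
\begin{enumerate}
\item[(A)] Let $\phi:H\to G$ be a morphism of Banach--Lie groups of \emph{Hilbert--Schmidt type} (Definition \ref{def-hs}). This holds if the Lie algebras are Hilbert spaces and the differential of $\phi$ is Hilbert--Schmidt. For arbitrary Banach--Lie groups it holds if the differential is a product of two nuclear operators. Then $\pi\circ\phi$ is analytic for every continuous unitary representation $\pi$ of $G$ (Theorem \ref{thm-hs}). For supergroups, restriction along such a morphism takes values in $\Rep^\omega$, and every separable Banach--Lie supergroup has an integral subsupergroup of this kind with a dense Lie superalgebra (Theorem \ref{thm-res}).

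\item[(B)] Let $G$ be a BCH--Lie group whose Lie algebra is nuclear and has a topology defined by submultiplicative seminorms. Then $\cH^\omega$ is dense in every continuous unitary representation of $G$, and it can be described in terms of Laplacians (Theorem \ref{thm-nelson}). This applies to loop groups, gauge groups and their central extensions. For the corresponding supergroups, $\Rep^\omega=\Rep^\infty$ (Theorem \ref{thm-res}).

\item[(C)] In both situations, under the usual separability assumptions, the representation is a direct integral of irreducible analytic representations (Theorem \ref{thm-disint}). This was known for semibounded representations \cite{NSZ} and for finite dimensional Lie supergroups \cite{NeSa2}.
\end{enumerate}

As in \cite{Nel}, our tool is a Laplacian $\Delta_p=-\sum_i\dd\pi(e_i)^2$. Here $(e_i)$ is an orthonormal basis for a Hilbert seminorm $p$ on the Lie algebra, and the sum is defined as a quadratic form. There are two difficulties. The first is that the form domain could be zero. We produce vectors in it by averaging over random walks, which we control by means of test functions of the kind used by Hunt \cite{Hu}. The second and main difficulty is that Nelson's commutator estimates depend on the dimension. We use instead that conjugation by $\pi(g)$ turns $\Delta_p$ into the Laplacian of another inner product, which depends holomorphically on $g$. This leads to the estimate
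\[
\big\|\dd\pi(x_1)\cdots\dd\pi(x_n)\,e^{-\sqrt{\Delta_p}}\big\|\leq (220\,n)^n\,p(x_1)\cdots p(x_n),
\]
valid whenever $p([x,y])\leq p(x)p(y)$. The constant depends neither on the group nor on the representation. Holomorphic families of forms, and their use after conjugation by a unitary group, are familiar from \cite[Chap.~VII]{Ka} and \cite{CoTh}. In finite dimensions the description of $\cH^\omega$ by $\sqrt{\Delta}$ is due to Goodman \cite{Go}. In the proof of (C) we follow the idea of \cite{NSZ} of generating a $C^*$-algebra by smoothing operators.

We give two applications. The first is that every irreducible continuous unitary representation of the identity component of $C^\infty(M,K)$ extends to an analytic representation of a Sobolev completion. Hence Banach--Lie groups account for the whole unitary dual. The second concerns $\Diff(M)$ and the Virasoro group, which are not BCH--Lie groups, and for which the use of analytic vectors was proposed in \cite[Sec.~1]{Ne3}. We show that each of their continuous unitary representations has a dense space of joint analytic vectors for the real analytic vector fields.

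Section \ref{sec-prelim} fixes the notation and contains two lemmas on submultiplicative seminorms. In Section \ref{sec-lap} we construct the Laplacian and prove the regularity estimate. Section \ref{sec-groups} contains the main theorems for groups, and Section \ref{sec-super} those for supergroups. The applications are given in Section \ref{sec-appl}. Appendix \ref{app} shows that the Hilbert--Schmidt condition is sharp.

\section{Notation and preliminaries}\label{sec-prelim}

Lie groups are modeled on Hausdorff locally convex spaces and are assumed to have a smooth exponential map. We refer to \cite{Ne1} for background. The identity component of $G$ is denoted by $G^\circ$. A real analytic map is one which extends locally to a holomorphic map on the complexification. An analytic Lie group is called \emph{BCH} if its exponential map is an analytic local diffeomorphism at $0$. Its multiplication is then given near the identity by the Baker--Campbell--Hausdorff series $x*y$.

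Inner products are linear in the first variable. For a continuous unitary representation $(\pi,\cH)$ of $G$ and $x\in\g g=\Lie(G)$, we write $\dd\pi(x)$ for the skew-adjoint generator of $t\mapsto\pi(\exp(tx))$, and $\cD(\dd\pi(x))$ for its domain. The spaces of vectors with smooth and with analytic orbit maps are $\cH^\infty$ and $\cH^\omega$. We call $\pi$ \emph{smooth} (respectively, \emph{analytic}) if $\cH^\infty$ (respectively, $\cH^\omega$) is dense.

If $p$ is a seminorm on a real vector space $\g l$, then $\g l_p$ denotes the completion of $\g l/\ker p$. A \emph{Hilbert seminorm} is one which comes from a positive semidefinite symmetric bilinear form. Given a Hilbert seminorm $p$, we call a finite family $(x_i)$ in $\g l$ \emph{$p$-contractive} if $p(\sum a_ix_i)^2\leq\sum a_i^2$ for all real $a_i$. For another seminorm $q$ we set
\[
\tr(q/p)=\sup\Big\{\ \sum_i q(x_i)^2\ :\ (x_i)\text{ is $p$-contractive}\ \Big\}.
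\]
On a nuclear space, every continuous seminorm $q$ is dominated by a continuous Hilbert seminorm $p$ such that $\g l_p\to\g l_q$ is nuclear and $\tr(q/p)<\infty$.

A seminorm $p$ on a Lie algebra or superalgebra is \emph{submultiplicative} if $p([x,y])\leq p(x)p(y)$. This property is inherited by $cp$ for $c\geq1$. Norms of Banach--Lie algebras are always taken to be submultiplicative. We write $\cP(\g g)$ for the set of continuous submultiplicative Hilbert seminorms on $\g g$. If $p$ is a continuous submultiplicative seminorm on $\g g=\Lie(G)$, then $\g g_p$ is a Banach--Lie algebra, and
\begin{equation}\label{eq-ad}
\Ad(\exp x)\text{ induces the operator }e^{\ad_x}\text{ on }\g g_p.
\end{equation}
Indeed, the image of $t\mapsto\Ad(\exp(tx))y$ in $\g g_p$ solves the equation $u'=\ad_xu$.

\begin{definition}
A Lie group $G$ is called \emph{m-convex} if it is a BCH--Lie group and the topology of $\Lie(G)$ is defined by submultiplicative seminorms. It is called \emph{nuclear} if $\Lie(G)$ is a nuclear space.
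\end{definition}

Every Banach--Lie group is m-convex. Let $K$ be a finite dimensional Lie group. The following groups are m-convex and nuclear: $C^\infty(M,K)$ and the gauge groups of principal $K$-bundles over a compact manifold $M$; the groups $C_c^\infty(M,K)$ for $\sigma$-compact $M$; the central extensions of all these groups by finite dimensional Lie groups; and the group $(\g g,*)$ of any nuclear nilpotent Lie algebra. For the BCH property see \cite[Sec.~IV]{Ne1} and \cite{Gl}. For the mapping groups, submultiplicative seminorms come from the Leibniz rule.

A Lie group has the \emph{Trotter property} if $\big(\exp(tx/n)\exp(ty/n)\big)^n$ converges to $\exp(t(x+y))$, locally uniformly in $t$, for all $x,y\in\g g$. BCH--Lie groups and diffeomorphism groups of compact manifolds have this property, and it passes to covering groups \cite[Sec.~3]{NeSa1}. The two parts of the next lemma are contained in \cite[Sec.~2]{NeSa1} and \cite[Lem.~3.4]{Ne2}, respectively.

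\begin{lemma}\label{lem-known}
Let $(\pi,\cH)$ be a continuous unitary representation of $G$ and $v\in\cH$.
\begin{enumerate}
\item[(i)] If $G$ has the Trotter property, then $\{x\in\g g: v\in\cD(\dd\pi(x))\}$ is a linear subspace, on which $x\mapsto\dd\pi(x)v$ is linear.
\item[(ii)] If $G$ is a BCH--Lie group, then $v\in\cH^\infty$ if and only if all the maps $(x_1,\ldots,x_n)\mapsto\dd\pi(x_1)\cdots\dd\pi(x_n)v$ are everywhere defined, multilinear and continuous.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem-ordered}
Let $(\pi,\cH)$ be a continuous unitary representation of an m-convex Lie group $G$. A vector $v\in\cH^\infty$ is analytic if and only if there exist $C>0$ and a continuous seminorm $q$ on $\g g$ such that
\begin{equation}\label{eq-ordered}
\|\dd\pi(x_1)\cdots\dd\pi(x_n)v\|\leq C\,n!\,q(x_1)\cdots q(x_n)\quad\text{for all }n\geq0\text{ and }x_i\in\g g.
\end{equation}
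\end{lemma}

\begin{proof}
If \eqref{eq-ordered} holds, then $\sum_n\frac1{n!}\dd\pi(x)^nv$ converges uniformly on a neighborhood of $0$ in $\g g^\C$, and for real $x$ its sum is $\pi(\exp x)v$. Thus the orbit map is analytic near the identity, and hence everywhere.

Conversely, let $v\in\cH^\omega$. For a submultiplicative $q$ we give $\g g_q^\C=\g g_q\otimes_\R\C$ the projective tensor norm, which is submultiplicative and extends $q$. We can choose $q$ such that $x\mapsto\pi(\exp x)v$ extends to a holomorphic function, bounded by some $C$, on the open unit ball of this seminorm in $\g g^\C$. By Cauchy's inequalities its Taylor polynomials are bounded on that ball. It therefore comes from a holomorphic function $F$ on the open unit ball of $\g g_q^\C$ with $\|F\|\leq C$.

The Dynkin series of $z_1*\cdots*z_n$ in $\g g_q^\C$ is majorized by $-\log(2-e^s)$, where $s=\sum\|z_i\|$, and this number is less than $1$ for $s\leq\frac14$. If $q(x_i)\leq1$, then
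\[
(t_1,\ldots,t_n)\mapsto F(t_1x_1*\cdots*t_nx_n)
\]
is thus holomorphic and bounded by $C$ for $\sum|t_i|<\frac14$. For small real $t_i$ it equals $\pi(\exp(t_1x_1)\cdots\exp(t_nx_n))v$. Cauchy's inequality for $\partial_{t_1}\cdots\partial_{t_n}$ gives
\[
\|\dd\pi(x_1)\cdots\dd\pi(x_n)v\|\leq C(4n)^n\leq C\,n!\,(4e)^n,
\]
which is \eqref{eq-ordered} for the seminorm $4eq$.
\end{proof}

The next lemma produces Hilbert norms which are compatible with the bracket.

\begin{lemma}\label{lem-fock}
Let $\g a$ be a Banach--Lie algebra, $E$ be a real Hilbert space, and $N:E\to\g a$ be a nuclear operator. Then there exist subalgebras $\g k_1\sseq\g k_2\sseq\g a$, each complete for a submultiplicative Hilbert norm, such that $N$ maps $E$ boundedly into $\g k_1$, the inclusion $\g k_1\to\g k_2$ is Hilbert--Schmidt, and the inclusion $\g k_2\to\g a$ is bounded.
\end{lemma}

\begin{proof}
After multiplying $N$ by a positive constant, we can write $Nx=\sum_i\la x,u_i\ra y_i$ with $\sum\|u_i\|^2\leq\frac18$ and $\sum\|y_i\|^2\leq\frac18$. The operator $J:E\to\ell^2$ given by $Jx=(\la x,u_i\ra)_i$ satisfies $\|J\|_\HS^2\leq\frac18$.

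Let $T$ run over the complete bracketings of nonempty words, and let $|T|$ be the number of letters. There are at most $4^n$ bracketings with $|T|=n$. Form the Hilbert direct sum $\mathscr F(E)=\bigoplus_TE^{\otimes|T|}$ of Hilbert tensor powers. The map $(T,T')\mapsto(TT')$ is injective. Hence the tensor product makes $\mathscr F(E)$ a nonassociative algebra in which $\|uv\|=\|u\|\cdot\|v\|$. The homomorphism
\[
\mathscr F(J)=\bigoplus_TJ^{\otimes|T|}:\mathscr F(E)\to\mathscr F(\ell^2)
\]
satisfies $\|\mathscr F(J)\|_\HS^2\leq\sum_{n\geq1}4^n8^{-n}=1$.

Let $\theta$ send the basis vector of $\mathscr F(\ell^2)$ with label $(T,i_1,\ldots,i_n)$ to the Lie monomial in $y_{i_1},\ldots,y_{i_n}$ with bracketing $T$. The squared norms of these monomials also have sum at most $1$. Thus $\theta$ extends to a bounded linear map $\mathscr F(\ell^2)\to\g a$ with $\theta(uv)=[\theta(u),\theta(v)]$. Let $\g k_2$ and $\g k_1$ be the ranges of $\theta$ and $\theta\circ\mathscr F(J)$, with the quotient norms. These are complete submultiplicative Hilbert norms. The inclusion $\g k_1\to\g k_2$ factors through $\mathscr F(J)$, and $N$ is the restriction of $\theta\circ\mathscr F(J)$ to $E$.
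\end{proof}

\begin{definition}\label{def-hs}
A morphism $\phi:H\to G$ of Banach--Lie groups is of \emph{Hilbert--Schmidt type} if its differential is a composition
\[
\g h\to\g k_1\to\g k_2\to\g g
\]
of continuous homomorphisms of Banach--Lie algebras, where $\g k_1$ and $\g k_2$ are Hilbert spaces and the middle arrow is a Hilbert--Schmidt operator.
\end{definition}

The inner products of $\g k_1$ and $\g k_2$ are not required to be invariant.

\begin{corollary}\label{cor-fock}\leavevmode
\begin{enumerate}
\item[(i)] A morphism of Banach--Lie groups is of Hilbert--Schmidt type if its differential is a bounded linear map into a Hilbert space followed by a nuclear operator. In particular, this holds if the differential is a product of two nuclear operators.
\item[(ii)] Let $G$ be a nuclear m-convex Lie group. For every continuous seminorm $q$ on $\g g$ there exists a $p\in\cP(\g g)$ with $\tr(q/p)\leq\frac12$. In particular, $q\leq p$.
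\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Lemma \ref{lem-fock} to the nuclear factor. The resulting map $\g h\to\g k_1$ is a homomorphism because $\g k_1$ is a subalgebra of $\g g$. For the last assertion, note that every nuclear operator factors through $\ell^2$.

(ii) Choose a continuous Hilbert seminorm $s$ with $\tr(q/s)<\infty$, a continuous submultiplicative seminorm $r\geq s$, and a continuous Hilbert seminorm $s'$ such that $\g g_{s'}\to\g g_r$ is nuclear. By Lemma \ref{lem-fock}, the homomorphism $\g g\to\g g_r$ factors continuously through $\g k_1$. A large multiple of the pullback of the norm of $\g k_1$ has the required properties.
\end{proof}

\section{The Laplacian of a unitary representation}\label{sec-lap}

Throughout this section, $(\pi,\cH)$ is a continuous unitary representation of a Lie group $G$ with Lie algebra $\g g$. Let $p$ be a Hilbert seminorm on a subspace $\g l\sseq\g g$. We denote by $\cV_p$ the space of all $v\in\bigcap_{x\in\g l}\cD(\dd\pi(x))$ for which $x\mapsto\dd\pi(x)v$ is linear on $\g l$ and
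\begin{equation}\label{eq-energy}
\sup\Big\{\ \sum_i\|\dd\pi(x_i)v\|^2\ :\ (x_i)\text{ is $p$-contractive}\ \Big\}<\infty.
\end{equation}
For such $v$ the map $x\mapsto\dd\pi(x)v$ induces a Hilbert--Schmidt operator $\nabla v:\g l_p^\C\to\cH$, where $\g l_p^\C$ now carries its Hilbert norm. The supremum in \eqref{eq-energy} equals $\|\nabla v\|_\HS^2$. The operator $\nabla$ is closed because every $\dd\pi(x)$ is closed.

Let $\cH_p$ be the closure of $\cV_p$ in $\cH$. The \emph{Laplacian} $\Delta_p=\nabla^*\nabla$ is a nonnegative self-adjoint operator on $\cH_p$. We define a positive contraction $S_p$ by
\[
S_p=e^{-\sqrt{\Delta_p}}\ \text{ on }\cH_p,\qquad S_p=0\ \text{ on }\cH_p^\perp.
\]
Its range is dense in $\cH_p$. A unitary operator which commutes with $\pi(G)$ preserves $\cV_p$ and \eqref{eq-energy}. Therefore $S_p$ and the projection onto $\cH_p$ belong to $\pi(G)''$.

Our first task is to show that $\cV_p$ is large.

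\begin{definition}
We say that $G$ \emph{has Hunt functions} if for every identity neighborhood $U$ there exist a continuous seminorm $q$ on $\g g$ and a function $\psi:G\to[0,1]$ such that $\psi(\mathbf 1)=0$, $\psi=1$ outside $U$, and
\begin{equation}\label{eq-hunt}
\psi(\exp(x)g)+\psi(\exp(-x)g)-2\psi(g)\leq q(x)^2\quad\text{for all }g\in G\text{ and }x\in\g g.
\end{equation}
\end{definition}

For smooth $\psi$, inequality \eqref{eq-hunt} follows from the bound $\big|\frac{d^2}{dt^2}\psi(\exp(tx)g)\big|\leq q(x)^2$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[\frac12,\infty)$.

\begin{lemma}\label{lem-hunt}
Let $G$ be a BCH--Lie group such that every continuous seminorm on $\g g$ is dominated by an element of $\cP(\g g)$. Then $G$ has Hunt functions.
\end{lemma}

\begin{proof}
Let $\log:W\to\g g$ be an exponential chart around $\mathbf 1$. We may assume that $U$ is closed and contained in $W$. Choose $q\in\cP(\g g)$ with $\{x:q(x)\leq1\}\sseq\log U$. Set $\psi(g)=\chi(q(\log g)^2)$ on $W$ and $\psi=1$ elsewhere. Then $\psi=1$ outside $U$, and $\psi$ is smooth.

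Put $g_t=\exp(tx)g$. The function $t\mapsto\psi(g_t)$ is locally constant, except possibly at those $t$ for which $g_t\in W$ and $z(t)=\log g_t$ satisfies $q(z(t))<1$. At such points, the formula for the differential of $\exp$ and \eqref{eq-ad} give
\[
\kappa(\ad_{z})z'=x\ \text{ in }\g g_q,\qquad\text{where }\kappa(\zeta)=\frac{e^\zeta-1}{\zeta}.
\]
Since $\|\kappa(\ad_z)-1\|\leq e-2<1$, we obtain $q(z')\leq Cq(x)$. Differentiating once more gives $q(z'')\leq Cq(x)^2$. As $q^2$ is a quadratic form, the second derivative of $\psi(g_t)$ is bounded by $C'q(x)^2$, with $C'$ independent of $g$, $x$ and $t$.
\end{proof}

\begin{proposition}\label{prop-dense}
Suppose that $G$ has the Trotter property and has Hunt functions. For every $v\in\cH$ and $\eps>0$ there exists a continuous seminorm $q$ on $\g g$ with the following property. If $p$ is a Hilbert seminorm on a subspace $\g l\sseq\g g$ and $\tr(q/p)<\infty$, then the distance from $v$ to $\cV_p$ is at most $\eps$.
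\end{proposition}

\begin{proof}
Assume that $\|v\|=1$. Choose $U$ such that $\|\pi(g)v-v\|\leq\eps$ for $g\in U$, and let $\psi$ and $q$ be as in \eqref{eq-hunt}. Put $\tau=\tr(q/p)$ and fix $t>0$. We first show that for every $p$-contractive family $x_1,\ldots,x_d$ there exists a $w\in\bigcap_i\cD(\dd\pi(x_i))$ with
\begin{equation}\label{eq-w}
\|w-v\|\leq\eps+2t\tau\quad\text{and}\quad\sum_i\|\dd\pi(x_i)w\|^2\leq\frac1t.
\end{equation}
Let $h>0$ and $a_i=\exp(hx_i)$. In the convolution algebra $\ell^1(G)$ of the discrete group $G$, set
\[
\lambda=h^{-2}\sum_i\big(2\delta_{\mathbf 1}-\delta_{a_i}-\delta_{a_i^{-1}}\big).
\]
We have $\delta_{\mathbf 1}+t\lambda=(1+c)\delta_{\mathbf 1}-c\sigma$, where $c=2dt/h^2$ and $\sigma$ is a probability measure. The Neumann series shows that $\nu=(\delta_{\mathbf 1}+t\lambda)^{-1}$ exists and is a probability measure. From $\nu=\delta_{\mathbf 1}-t\lambda*\nu$ and \eqref{eq-hunt} it follows that
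\[
\nu(G\setminus U)\leq\int\psi\,d\nu
=\frac t{h^2}\sum_i\int\big(\psi(a_ig)+\psi(a_i^{-1}g)-2\psi(g)\big)\,d\nu(g)\leq t\tau.
\]
Hence $w_h=\pi(\nu)v$ satisfies $\|w_h\|\leq1$ and $\|w_h-v\|\leq\eps+2t\tau$. With $D_{i,h}=h^{-1}(\pi(a_i)-1)$ we have
\[
w_h+t\sum_iD_{i,h}^*D_{i,h}w_h=v,
\]
and therefore $\sum_i\|D_{i,h}w_h\|^2\leq1/t$. Along a suitable sequence $h\to0$, the vectors $w_h$ and $D_{i,h}w_h$ converge weakly, say to $w$ and $z_i$. For $u\in\cD(\dd\pi(x_i))$ the vectors $D_{i,h}^*u$ converge in norm to $-\dd\pi(x_i)u$, so that $\la z_i,u\ra=-\la w,\dd\pi(x_i)u\ra$. By skew-adjointness, $w\in\cD(\dd\pi(x_i))$ and $\dd\pi(x_i)w=z_i$. This proves \eqref{eq-w}.

For a finite dimensional subspace $F\sseq\g l$, let $W_F$ be the set of all $w\in\bigcap_{x\in F}\cD(\dd\pi(x))$ which satisfy \eqref{eq-w} for every $p$-contractive family in $F$. It is bounded, convex and closed, hence weakly compact. To see that it is nonempty, choose a basis of $F$ consisting of $p$-orthonormal vectors $e_i$ and of vectors $f_j$ with $p(f_j)=0$. Apply \eqref{eq-w} to the $p$-contractive family $(e_i,mf_j)$, and take a weak limit point as $m\to\infty$. The resulting vector $w$ satisfies $\dd\pi(f_j)w=0$ and $\sum\|\dd\pi(e_i)w\|^2\leq1/t$. By Lemma \ref{lem-known}(i) it belongs to $W_F$.

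Since $W_{F+F'}\sseq W_F\cap W_{F'}$, the sets $W_F$ have a common element. It lies in $\cV_p$, again by Lemma \ref{lem-known}(i). Letting $t\to0$ completes the proof.
\end{proof}

Our next task is the regularity estimate. From now on $\g l=\g g$, and we assume that $\Ad(g)$ induces a bounded operator on $\g g_p$ for every $g\in G^\circ$. For $g\in G^\circ$ and $v\in\cV_p$ we have $\pi(g)^{-1}v\in\cV_p$ and $\nabla(\pi(g)^{-1}v)=\pi(g)^{-1}\circ\nabla v\circ\Ad(g)$. Thus $\cH_p$ is $G^\circ$-invariant, and
\begin{equation}\label{eq-conj}
\la\nabla\pi(g)^{-1}v,\nabla\pi(g)^{-1}w\ra_\HS=\la\nabla v\circ c(g),\nabla w\ra_\HS,
\quad\text{where }c(g)=\Ad(g)\Ad(g)^*.
\end{equation}

\begin{definition}
A subset $B\sseq\g g$ is called \emph{$p$-admissible} if $p\leq1$ on $B$ and the following holds for all $n\geq1$ and $x_1,\ldots,x_n\in B$. The function
\[
t\mapsto c\big(\exp(t_1x_1)\cdots\exp(t_nx_n)\big),\qquad t\in\R^n,\ \sum|t_i|<1,
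\]
extends to a holomorphic function on $\{t\in\C^n:\sum|t_i|<1\}$ whose values are bounded operators $c$ on $\g g_p^\C$ with $\|c-1\|\leq\frac12$.
\end{definition}

\begin{theorem}\label{thm-reg}
\textbf{\upshape(Regularity Theorem)}
Let $B$ be $p$-admissible, $n\geq1$, and $x_1,\ldots,x_n\in B$. Then the operator $\dd\pi(x_1)\cdots\dd\pi(x_n)S_p$ is everywhere defined, its range lies in $\cV_p$, and
\[
\|\dd\pi(x_1)\cdots\dd\pi(x_n)S_p\|\leq(44\,n)^n.
\]
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and $\cH=\cH_p$. Fix $\mu>0$, and let $\cV$ be the Hilbert space $\cV_p$ with the norm
\[
\|v\|_\cV^2=\mu^2\|v\|^2+\|\nabla v\|_\HS^2.
\]
Let $\cV'$ be its antidual, so that $\cV\sseq\cH\sseq\cV'$. The group $G$ acts compatibly on these three spaces by bounded operators.

\emph{Step 1: derivatives in $\cV'$.} For $x\in B$ and $w\in\cH$, define $Xw\in\cV'$ by $(Xw)(v)=-\la w,\dd\pi(x)v\ra$. Then $X$ extends $\dd\pi(x)$, and
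\begin{equation}\label{eq-triv}
\|Xw\|_{\cV'}\leq\|w\|,\qquad\|w\|_{\cV'}\leq\mu^{-1}\|w\|,\qquad\|\dd\pi(x)v\|\leq\|v\|_\cV.
\end{equation}
Evaluation on elements of $\cV$ shows that
\[
\pi(\exp(sx))w-w=\int_0^sX\pi(\exp(s'x))w\,ds'.
\]
The integrand is continuous in $\cV'$. Hence, for every $w\in\cH$, the curve $s\mapsto\pi(\exp(sx))w$ is differentiable in $\cV'$, with derivative $Xw$ at $0$.

\emph{Step 2: derivatives of the resolvent.} For a bounded operator $c$ on $\g g_p^\C$ define $N[c]:\cV\to\cV'$ by
\[
(N[c]v)(w)=\mu^2\la v,w\ra+\la\nabla v\circ c,\nabla w\ra_\HS.
\]
The map $c\mapsto N[c]$ is complex affine, $N[1]$ is the Riesz isometry, and $\|N[c]-N[1]\|\leq\|c-1\|$. If $\|c-1\|\leq\frac12$, then $N[c]$ is therefore invertible and $\|N[c]^{-1}\|\leq2$. The restriction of $R=N[1]^{-1}$ to $\cH$ is $(\Delta_p+\mu^2)^{-1}$. By \eqref{eq-conj},
\[
\pi(g)R\pi(g)^{-1}=N[c(g)]^{-1}.
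\]

Fix $x_1,\ldots,x_m\in B$ and put $g_t=\exp(t_1x_1)\cdots\exp(t_mx_m)$. By admissibility, $R(t)=\pi(g_t)R\pi(g_t)^{-1}$ extends to a holomorphic function on $\{\sum|t_i|<1\}$ whose values are operators $\cV'\to\cV$ of norm at most $2$. For $J\sseq\{1,\ldots,m\}$ let $R_J=\big(\prod_{j\in J}\partial_{t_j}\big)R(0)$. Cauchy's inequality gives
\begin{equation}\label{eq-cauchy}
\|R_J\|_{\cV'\to\cV}\leq2\,l^{\,l},\quad\text{where }l=|J|\text{ and }0^0=1.
\end{equation}
If $i$ is smaller than every element of $J$, then for small real $s$ the operator $\pi(\exp(sx_i))R_J\pi(\exp(-sx_i))$ is the value of $\big(\prod_{j\in J}\partial_{t_j}\big)R$ at the point with $t_i=s$ and all other coordinates zero. It is therefore norm differentiable at $s=0$, with derivative $R_{\{i\}\cup J}$.

\emph{Step 3: the resolvent gains two derivatives.} Let $\mathscr D_k$ be the space of all $f\in\cH$ which lie in the domain of every product of $k$ operators $\dd\pi(y)$ with $y\in B$, and for which
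\[
|f|_k=\max_{0\leq i\leq k}\ \mu^{k-i}\sup_{y_1,\ldots,y_i\in B}\|\dd\pi(y_1)\cdots\dd\pi(y_i)f\|
\]
is finite. We claim that
\begin{equation}\label{eq-gain}
R\mathscr D_k\sseq\mathscr D_{k+2}\quad\text{and}\quad|Rf|_{k+2}\leq4|f|_k,\qquad\text{provided that }\mu\geq2e(k+1).
\end{equation}
Let $f\in\mathscr D_k$, $0\leq m\leq k+1$, and $x_1,\ldots,x_m\in B$. For $I\sseq\{1,\ldots,m\}$ let $X_I$ be the product of the operators $X_i$, $i\in I$, with indices increasing from left to right. Then $X_If$ is defined in $\cV'$, and it lies in $\cH$ if $|I|\leq k$. By \eqref{eq-triv},
\begin{equation}\label{eq-XI}
\|X_If\|_{\cV'}\leq\mu^{|I|-k-1}|f|_k.
\end{equation}
Suppose that $w\in\cH$ and that $i$ is smaller than every element of $J$. Write
\[
\pi(\exp(sx_i))R_Jw=\Big(\pi(\exp(sx_i))R_J\pi(\exp(-sx_i))\Big)\pi(\exp(sx_i))w.
\]
By Steps 1 and 2 this curve is differentiable in $\cV$ at $s=0$. Consequently,
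\[
\dd\pi(x_i)R_Jw=R_{\{i\}\cup J}\,w+R_JX_iw.
\]
We apply this formula successively for $i=m,m-1,\ldots,1$. At each stage it is used only for vectors $w=X_If$ with $|I|\leq m-1\leq k$, and these lie in $\cH$. The result is
\begin{equation}\label{eq-leibniz}
\dd\pi(x_1)\cdots\dd\pi(x_m)Rf=\sum_{J\sseq\{1,\ldots,m\}}R_J\,X_{J^c}f\ \in\ \cV.
\end{equation}
By \eqref{eq-cauchy}, \eqref{eq-XI} and the inequality $\binom ml\,l^{\,l}\leq(em)^l$, the norm of this vector in $\cV$ is at most
\[
2\mu^{m-k-1}|f|_k\sum_{l=0}^m\Big(\frac{em}{\mu}\Big)^l\leq4\mu^{m-k-1}|f|_k.
\]
By the last inequality in \eqref{eq-triv}, we can apply one more operator $\dd\pi(x_0)$ with $x_0\in B$, and we obtain
\[
\mu^{(k+2)-(m+1)}\|\dd\pi(x_0)\dd\pi(x_1)\cdots\dd\pi(x_m)Rf\|\leq4|f|_k.
\]
Together with $\mu^{k+2}\|Rf\|\leq\mu^k\|f\|$, this proves \eqref{eq-gain}.

\emph{Step 4: iteration.} Take $\mu=11n$. Since $4e<11$, we can use \eqref{eq-gain} for $k=0,2,\ldots,2n-2$. Thus $|R^nf|_{2n}\leq4^n\|f\|$ for every $f\in\cH$. For $v\in\cH$ we have $S_pv=R^nf$, where $f=(\Delta_p+\mu^2)^nS_pv$. Since $2n\leq\mu$, the spectral theorem gives
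\[
\|f\|\leq\sup_{\lambda\geq0}\ (\lambda+\mu)^{2n}e^{-\lambda}\,\|v\|=\mu^{2n}\|v\|.
\]
Therefore
\[
\|\dd\pi(x_1)\cdots\dd\pi(x_n)S_pv\|\leq\mu^{-n}|S_pv|_{2n}\leq(4\mu)^n\|v\|=(44n)^n\|v\|.
\]
The vector on the left lies in $\cV$ by \eqref{eq-leibniz}, applied to $R^{n-1}f$ with $k=2n-2$ and $m=n$.
\end{proof}

\section{Analytic vectors of unitary representations}\label{sec-groups}

\begin{proposition}\label{prop-analytic}
Let $(\pi,\cH)$ be a continuous unitary representation of an m-convex Lie group $G$, and let $p\in\cP(\g g)$. Then $S_p\cH\sseq\cH^\omega$, and for all $n\geq1$ and $x_1,\ldots,x_n\in\g g$ we have
\begin{equation}\label{eq-main}
\|\dd\pi(x_1)\cdots\dd\pi(x_n)S_p\|\leq(220\,n)^n\,p(x_1)\cdots p(x_n).
\end{equation}
\end{proposition}

\begin{proof}
The group $G^\circ$ is generated by $\exp\g g$, so by \eqref{eq-ad} it acts on $\g g_p$ by bounded operators. Let $B=\{x:p(x)\leq\frac15\}$. For $x_i\in B$ and real $t_i$ we have
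\[
c\big(\exp(t_1x_1)\cdots\exp(t_nx_n)\big)
=e^{t_1\ad_{x_1}}\cdots e^{t_n\ad_{x_n}}\,e^{t_n\ad_{x_n}^*}\cdots e^{t_1\ad_{x_1}^*}.
\]
The right hand side is an entire function of $t$. For $\sum|t_i|<1$ its distance from $1$ is at most $e^{2/5}-1<\frac12$. Hence $B$ is $p$-admissible, and \eqref{eq-main} follows from Theorem \ref{thm-reg} by homogeneity.

All of the vectors $\dd\pi(x_{i+1})\cdots\dd\pi(x_n)S_pv$ lie in $\cV_p$. Therefore the expression $\dd\pi(x_1)\cdots\dd\pi(x_n)S_pv$ is linear in each $x_i$, and by \eqref{eq-main} it is continuous. Lemma \ref{lem-known}(ii) shows that $S_pv$ is smooth. Since $n^n\leq e^nn!$, Lemma \ref{lem-ordered} shows that it is analytic.
\end{proof}

We are now ready to prove statements (A) and (B) of the introduction for groups.

\begin{theorem}\label{thm-hs}
\textbf{\upshape(Hilbert--Schmidt Theorem)}
Let $\phi:H\to G$ be a morphism of Banach--Lie groups of Hilbert--Schmidt type. Then $\pi\circ\phi$ is analytic for every continuous unitary representation $(\pi,\cH)$ of $G$. More precisely, there exists a $p\in\cP(\g h)$, depending only on $\phi$, such that the operator $S_p$ of the representation $\pi\circ\phi$ has dense range and satisfies \eqref{eq-main}.
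\end{theorem}

\begin{proof}
Let $\g h\to\g k_1\to\g k_2\to\g g$ be as in Definition \ref{def-hs}. After dividing $\g k_1$ and $\g k_2$ by the kernels of their maps to $\g g$, we may assume that $\g k_1\sseq\g k_2\sseq\g g$. The subgroup $K_2$ of $G$ generated by $\exp\g k_2$ is a Banach--Lie group with Lie algebra $\g k_2$, and its inclusion into $G$ is a morphism \cite[Sec.~IV.4]{Ne1}. It has the Trotter property, and by Lemma \ref{lem-hunt} it has Hunt functions.

Let $\g l\sseq\g k_1$ be the image of $\g h$, and let $p_1$ be the restriction to $\g l$ of the norm of $\g k_1$. Since $\g k_1\to\g k_2$ is Hilbert--Schmidt, $\tr(q/p_1)<\infty$ for every continuous seminorm $q$ on $\g k_2$. Proposition \ref{prop-dense}, applied to $\pi|_{K_2}$, shows that $\cV_{p_1}$ is dense in $\cH$.

The pullback $p$ of $p_1$ to $\g h$ belongs to $\cP(\g h)$, and the space $\cV_p$ of the representation $\pi\circ\phi$ equals $\cV_{p_1}$. Thus $S_p$ has dense range, and Proposition \ref{prop-analytic} completes the proof.
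\end{proof}

\begin{theorem}\label{thm-nelson}
\textbf{\upshape(Analytic Vector Theorem)}
Let $G$ be a nuclear m-convex Lie group. Then every continuous unitary representation $(\pi,\cH)$ of $G$ is analytic, and
\[
\cH^\omega=\bigcup_{p\in\cP(\g g)}e^{-\sqrt{\Delta_p}}\,\cH_p.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor-fock}(ii) and Lemma \ref{lem-hunt}, the group $G$ has Hunt functions. By the same corollary and Proposition \ref{prop-dense}, the union of the spaces $\cH_p$, $p\in\cP(\g g)$, is dense in $\cH$. Proposition \ref{prop-analytic} shows that the dense subspace $S_p\cH$ of $\cH_p$ consists of analytic vectors. Hence $\pi$ is analytic.

Now let $v\in\cH^\omega$, and let $C$ and $q$ be as in \eqref{eq-ordered}. Choose $p\in\cP(\g g)$ with $\tr(q/p)\leq\frac12$. As $\g g$ is nuclear, $\g g_p$ is separable, and it has an orthonormal basis $(e_i)$ consisting of elements of $\g g$. By \eqref{eq-ordered}, every vector $u=\dd\pi(x_1)\cdots\dd\pi(x_k)v$ belongs to $\cV_p$ and satisfies $\sum_i\|\dd\pi(e_i)^2u\|<\infty$. For $w\in\cV_p$ we have
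\[
\la\nabla u,\nabla w\ra_\HS=-\sum_i\la\dd\pi(e_i)^2u,w\ra,
\]
so that $u\in\cD(\Delta_p)$ and $\Delta_pu=-\sum_i\dd\pi(e_i)^2u$. Since $\Delta_p$ is closed, induction gives
\[
\Delta_p^nv=(-1)^n\sum_{i_1,\ldots,i_n}\dd\pi(e_{i_1})^2\cdots\dd\pi(e_{i_n})^2v
\quad\text{and}\quad\|\Delta_p^nv\|\leq C\,(2n)!\,2^{-n}.
\]
Thus $v$ lies in the domain of $\cosh\sqrt{\Delta_p}$, which is the range of $e^{-\sqrt{\Delta_p}}$.
\end{proof}

\begin{remark}
Suppose in addition that $G$ is connected and simply connected. By Theorem \ref{thm-nelson} and Zorn's lemma, every continuous unitary representation of $G$ is a direct sum of cyclic representations generated by analytic vectors. Hence the representations which \cite{Ne3} attaches to positive analytic functionals on the enveloping algebra give, up to direct sums, all continuous unitary representations of $G$. We do not know whether submultiplicative seminorms can be dispensed with in Theorem \ref{thm-nelson}.
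\end{remark}

\section{Representations of Lie supergroups}\label{sec-super}

A \emph{Lie supergroup} $(G,\g g)$ consists of a Lie group $G$, a real locally convex Lie superalgebra $\g g=\g g_\eev\oplus\g g_\ood$ with $\g g_\eev=\Lie(G)$, and a smooth action $\Ad$ of $G$ on $\g g$ by even automorphisms which extends the adjoint action and has derivative $\ad$. We call it \emph{m-convex} if $G$ is a BCH--Lie group and the topology of $\g g$ is defined by submultiplicative seminorms. Examples are the Banach--Lie supergroups of \cite{MNS}, the current supergroups with Lie superalgebra $C^\infty(M,\g s)$ for $M$ compact and $\g s$ finite dimensional, and their finite dimensional central extensions. In this section all Lie supergroups are m-convex.

Let $\pi$ be a continuous unitary representation of $G$ by even operators on a $\mathbb Z_2$-graded Hilbert space $\cH$ with grading operator $\Gamma$. Let $\mathscr B\sseq\bigcap_{x\in\g g_\eev}\cD(\dd\pi(x))$ be a dense, graded, $G$-invariant subspace. We say that a representation $\rho$ of $\g g$ on $\mathscr B$ is \emph{compatible} with $\pi$ if
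\begin{itemize}
\item[(a)] $\rho(x)=\dd\pi(x)|_\mathscr B$ for $x\in\g g_\eev$,
\item[(b)] $e^{-\frac{\pi i}4}\rho(y)$ is symmetric for $y\in\g g_\ood$,
\item[(c)] $\pi(g)\rho(y)\pi(g)^{-1}=\rho(\Ad(g)y)$ for $g\in G$ and $y\in\g g_\ood$.
\end{itemize}
The compatible pairs $(\pi,\rho)$ with $\mathscr B=\cH^\infty$ form the category $\Rep^\infty(G,\g g)$, and those with $\mathscr B=\cH^\omega$ form $\Rep^\omega(G,\g g)$. The morphisms are the even bounded intertwining operators. For Banach--Lie supergroups these are the categories of \cite[Sec.~4]{MNS}. To state our results in full strength we need a larger category, whose definition involves no common domain.

\begin{definition}\label{def-cont}
A \emph{continuous unitary representation} of $(G,\g g)$ is a triple $(\pi,Q,\cH)$, where $(\pi,\cH)$ is as above and $Q(y)$, $y\in\g g_\ood$, are self-adjoint operators with the following properties.
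\begin{enumerate}
\item[(i)] $\Gamma Q(y)\Gamma=-Q(y)$ and $\pi(g)Q(y)\pi(g)^{-1}=Q(\Ad(g)y)$ for every $g\in G$.
\item[(ii)] $Q(ay+bz)$ extends $aQ(y)+bQ(z)$ for all $a,b\in\R$.
\item[(iii)] $Q(y)^2=-\frac i2\dd\pi([y,y])$.
\end{enumerate}
These triples, with the even bounded intertwining operators, form the category $\Rep^0(G,\g g)$. A triple is \emph{irreducible} if $\Gamma$, $\pi(G)$ and the resolvents $(Q(y)+i)^{-1}$ generate the von Neumann algebra of all bounded operators on $\cH$.
\end{definition}

If $\g g_\ood=\{0\}$ and $\Gamma=1$, then we recover the continuous unitary representations of $G$.

\begin{lemma}\label{lem-closure}
Let $\rho$ be a representation of $\g g$ on $\mathscr B$ which is compatible with $\pi$. Then the operators $e^{-\frac{\pi i}4}\rho(y)$, $y\in\g g_\ood$, are essentially self-adjoint, and their closures $Q(y)$ define a continuous unitary representation of $(G,\g g)$.
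\end{lemma}

\begin{proof}
The dense invariant subspace $\mathscr B$ is a core for the self-adjoint operator $T=-\frac i2\dd\pi([y,y])$. By \cite[Lem.~2.4]{MNS}, a symmetric operator which preserves a core of $T$, and whose square agrees with $T$ on that core, is essentially self-adjoint there, and the square of its closure is $T$. This gives the first assertion and Definition \ref{def-cont}(iii). Property (i) follows by taking closures. Finally, $aQ(y)+bQ(z)$ is a symmetric extension of the essentially self-adjoint operator $e^{-\frac{\pi i}4}\rho(ay+bz)$, which proves (ii).
\end{proof}

The next proposition is a variant of the stability theorems of \cite{MNS,NeSa1}, and the commutator argument in its proof is adapted from there.

\begin{proposition}\label{prop-cat}
Lemma \ref{lem-closure} identifies $\Rep^\infty(G,\g g)$ (respectively, $\Rep^\omega(G,\g g)$) with the full subcategory of $\Rep^0(G,\g g)$ whose objects are the triples with $\pi$ smooth (respectively, analytic).
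\end{proposition}

\begin{proof}
Let $(\pi,Q,\cH)$ be a continuous unitary representation with $\pi$ smooth. If $u\in\cH^\infty$, then $u\in\cD(Q(y)^2)$ and
\begin{equation}\label{eq-odd}
\|Q(y)u\|^2\leq\tfrac12\,\|u\|\cdot\|\dd\pi([y,y])u\|.
\end{equation}
Thus $y\mapsto Q(y)u$ is a continuous linear map. For $u,w\in\cH^\infty$ and $x\in\g g_\eev$, differentiate the identity
\[
\la Q(y)u,\pi(\exp(-tx))w\ra=\la\pi(\exp(tx))u,Q(\Ad(\exp(tx))y)w\ra
\]
at $t=0$. Since $\cH^\infty$ is a core for $\dd\pi(x)$, we find that $Q(y)u\in\cD(\dd\pi(x))$ and $\dd\pi(x)Q(y)u=Q(y)\dd\pi(x)u+Q([x,y])u$. By induction,
\begin{equation}\label{eq-oddleib}
\dd\pi(x_1)\cdots\dd\pi(x_n)Q(y)u
=\sum_{J\sseq\{1,\ldots,n\}}Q\Big(\Big(\prod_{j\in J}\ad_{x_j}\Big)y\Big)\Big(\prod_{j\notin J}\dd\pi(x_j)\Big)u,
\end{equation}
where the indices in both products increase from left to right. By \eqref{eq-odd} this is a continuous multilinear function of $(x_1,\ldots,x_n)$. Lemma \ref{lem-known}(ii) gives $Q(y)u\in\cH^\infty$.

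If $u\in\cH^\omega$, then $u$ satisfies \eqref{eq-ordered} for a continuous submultiplicative seminorm $q$ defined on all of $\g g$. By \eqref{eq-odd}, the norm of \eqref{eq-oddleib} is then at most
\[
2^nC\,(n+1)!\,q(y)\,q(x_1)\cdots q(x_n).
\]
Lemma \ref{lem-ordered} shows that $Q(y)u\in\cH^\omega$, and likewise that $\dd\pi(x)u\in\cH^\omega$.

Let $\mathscr B=\cH^\infty$, or let $\mathscr B=\cH^\omega$ if $\pi$ is analytic. Set $\rho(x)=\dd\pi(x)|_\mathscr B$ for even $x$ and $\rho(y)=e^{\frac{\pi i}4}Q(y)|_\mathscr B$ for odd $y$. The bracket relation for two odd elements follows by polarizing Definition \ref{def-cont}(iii). Thus $\rho$ is a representation compatible with $\pi$. By essential self-adjointness, this construction is inverse to the one in Lemma \ref{lem-closure}. The morphisms also agree, because a bounded operator which intertwines the actions of $G$ preserves smooth and analytic vectors, and $\mathscr B$ is a core for every $Q(y)$.
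\end{proof}

A morphism $(\phi,\varphi):(H,\g h)\to(G,\g g)$ of Lie supergroups induces the restriction functor
\[
\Rep^0(G,\g g)\to\Rep^0(H,\g h),\qquad(\pi,Q,\cH)\mapsto(\pi\circ\phi,Q\circ\varphi,\cH).
\]
For integral subsupergroups of Banach--Lie supergroups it extends the functors $\mathsf{Res}^\infty$ and $\mathsf{Res}^\omega$ of \cite{MNS}.

\begin{theorem}\label{thm-res}
\textbf{\upshape(Analytic Restriction Theorem)}
\begin{enumerate}
\item[(i)] Let $(\phi,\varphi):(H,\g h)\to(G,\g g)$ be a morphism of Banach--Lie supergroups such that $\phi$ is of Hilbert--Schmidt type. Then restriction maps $\Rep^0(G,\g g)$, and in particular $\Rep^\infty(G,\g g)$, into $\Rep^\omega(H,\g h)$.
\item[(ii)] Let $(G,\g g)$ be a Banach--Lie supergroup with $\g g$ separable. Then it has a connected integral subsupergroup $(H,\g h)$ to which {\upshape(i)} applies, such that $\g h$ is a separable Hilbert space and is dense in $\g g$.
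\item[(iii)] Let $(G,\g g)$ be an m-convex Lie supergroup with $G$ nuclear. Then
\[
\Rep^\omega(G,\g g)=\Rep^\infty(G,\g g)=\Rep^0(G,\g g).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (i) and (iii) follow from Proposition \ref{prop-cat} together with Theorems \ref{thm-hs} and \ref{thm-nelson}.

For (ii), choose homogeneous elements $y_i\in\g g$, $i\geq1$, with dense span and $\sum\|y_i\|^2\leq\frac18$. The proof of Lemma \ref{lem-fock} uses only the bilinearity of the bracket and the submultiplicativity of the norm. We apply it to $\g a=\g g$ with $E=\ell^2$, taking for $u_i$ the $i$-th basis vector multiplied by $4^{-i}$. The parities of the $y_i$ induce a grading of $\mathscr F(\ell^2)$ for which $\theta$ and $\mathscr F(J)$ are even. Thus $\g k_1\sseq\g k_2$ are Banach--Lie superalgebras, and $\g h=\g k_1$ is separable and contains every $y_i$.

Let $H$ be the integral subgroup of $G$ with Lie algebra $\g h_\eev$. For $x\in\g h_\eev$ the operator $\Ad(\exp x)=e^{\ad_x}$ restricts to an automorphism of $\g h$ which depends analytically on $x$. Hence $(H,\g h)$ is a Banach--Lie supergroup. The even parts of $\g k_1$ and $\g k_2$ show that $H\to G$ is of Hilbert--Schmidt type.
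\end{proof}

\begin{remark}
The subgroup $H$ in (ii) does not depend on the representation. It is dense in $G^\circ$, so that $\pi(H)''=\pi(G^\circ)''$ for every continuous unitary representation $\pi$.
\end{remark}

Our next goal is statement (C). We say that $(\pi,Q,\cH)$ is the \emph{direct integral} of representations $(\pi_\xi,Q_\xi,\cH_\xi)$ if $\cH=\int^\oplus\cH_\xi$ and each of the operators $\Gamma$, $\pi(g)$ and $(Q(y)+i)^{-1}$ is the direct integral of the corresponding operators on the spaces $\cH_\xi$.

\begin{theorem}\label{thm-disint}
\textbf{\upshape(Disintegration Theorem)}
Let $(\pi,Q,\cH)$ be a continuous unitary representation of an m-convex Lie supergroup $(G,\g g)$, where $G$, $\g g$ and $\cH$ are separable. Assume that one of the following conditions holds.
\begin{enumerate}
\item[(i)] $G$ is nuclear.
\item[(ii)] $(G,\g g)$ is a Banach--Lie supergroup, and $(\pi,Q,\cH)$ is obtained by restriction along a morphism as in Theorem {\upshape\ref{thm-res}(i)}.
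\end{enumerate}
Then $(\pi,Q,\cH)$ is a direct integral of irreducible analytic unitary representations of $(G,\g g)$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm-hs} and \ref{thm-nelson} and the separability of $\cH$, there exists a sequence $p_n\in\cP(\g g_\eev)$ such that the ranges of the operators $S_n=S_{p_n}$ span a dense subspace. Let $\rho$ be the representation of $\g g$ on $\cH^\infty$ given by Proposition \ref{prop-cat}. Let $\mathcal E$ be the algebra of operators on $\cH^\infty$ generated by $\Gamma$, $\pi(G)$ and $\rho(\g g)$. It is closed under the formal adjoint $A\mapsto A^\dagger$. Set $\mathcal L=\sum_n\mathcal ES_n$. This space is spanned by the operators
\begin{equation}\label{eq-span}
\Gamma^j\pi(g)\rho(z_1)\cdots\rho(z_k)S_n,\qquad j\in\{0,1\},\ g\in G,\ k\geq0,\ z_i\in\g g.
\end{equation}

For fixed $n$ and $k\geq1$ there is a continuous seminorm $q$ on $\g g$ such that
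\[
\|\rho(z_1)\cdots\rho(z_k)S_n\|\leq q(z_1)\cdots q(z_k).
\]
For even $z_i$ this is \eqref{eq-main}. For homogeneous $z_i$ it follows, for all $k$ simultaneously, by induction on the number of odd factors: we move the first odd factor to the left by \eqref{eq-oddleib} and then remove it by \eqref{eq-odd}. Moreover, for $T\in\mathcal L$ and $x\in\g g_\eev$ we have
\begin{equation}\label{eq-ftc}
\pi(\exp(tx))T-T=\int_0^t\pi(\exp(sx))\rho(x)T\,ds,
\end{equation}
and hence $\|\pi(\exp x)T-T\|\leq\|\rho(x)T\|$. It follows that \eqref{eq-span} is a bounded operator which depends norm continuously on $(g,z_1,\ldots,z_k)$. In particular, the $C^*$-algebra $\mathcal A$ generated by $\mathcal L$ is separable.

Let $\mathcal M$ be the von Neumann algebra generated by $\Gamma$, $\pi(G)$ and the resolvents of the $Q(y)$. The operators \eqref{eq-span} commute with the unitary elements of $\mathcal M'$, so that $\mathcal A\sseq\mathcal M$. Choose a maximal abelian $*$-subalgebra $\mathcal Z$ of $\mathcal M'$, and write $\cH=\int^\oplus\cH_\xi$ with $\mathcal Z$ as the diagonal algebra. By \cite[Lem.~8.3.1]{Di}, the identity representation of $\mathcal A$ is a direct integral of representations $\sigma_\xi$. The positive operator $\sum2^{-n}S_n$ is injective, and so are almost all of its fibers. After discarding a null set, we can therefore assume that the ranges of the $\sigma_\xi(S_n)$ span a dense subspace of $\cH_\xi$.

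Let $\mathscr B_\xi$ be the span of $\sigma_\xi(\mathcal L)\cH_\xi$. For $A\in\mathcal E$ and $T,T'\in\mathcal L$ we have $T'^*(AT)=(A^\dagger T')^*T$. Consequently, the formula
\[
A_\xi\sum_i\sigma_\xi(T_i)v_i=\sum_i\sigma_\xi(AT_i)v_i
\]
is unambiguous, and it defines a $*$-representation of $\mathcal E$ on $\mathscr B_\xi$. We obtain a grading $\Gamma_\xi$, a unitary representation $\pi_\xi$ of $G$, and a representation $\rho_\xi$ of $\g g$ on $\mathscr B_\xi$.

The norm continuity of \eqref{eq-span} shows that $\pi_\xi$ is continuous. It also shows that the integral in \eqref{eq-ftc} converges in norm, so that $\dd\pi_\xi(x)$ extends $\rho_\xi(x)$ for $x\in\g g_\eev$. Thus $\rho_\xi$ is compatible with $\pi_\xi$, and Lemma \ref{lem-closure} yields a continuous unitary representation $(\pi_\xi,Q_\xi,\cH_\xi)$. Since $\sigma_\xi$ is contractive, the estimate \eqref{eq-main} remains valid for $\pi_\xi$ and $\sigma_\xi(S_n)$. By Lemmas \ref{lem-known}(ii) and \ref{lem-ordered}, the representation $\pi_\xi$ is analytic.

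Fix $g\in G$. The operator $\pi(g)$ is decomposable, and for almost every $\xi$ its fiber agrees with $\pi_\xi(g)$ on the ranges of all the $\sigma_\xi(S_n)$. Hence $\pi(g)=\int^\oplus\pi_\xi(g)$. The same argument applies to $\Gamma$. Next fix $y\in\g g_\ood$, and let $R_\xi$ be the fibers of $(Q(y)+i)^{-1}$. The space $\mathcal L$ is separable for the norm $\|T\|+\|Q(y)T\|$. For almost every $\xi$ we therefore have
\[
R_\xi\,\sigma_\xi\big((Q(y)+i)T\big)=\sigma_\xi(T)\quad\text{for all }T\in\mathcal L.
\]
As $\mathscr B_\xi$ is a core for $Q_\xi(y)$, this means that $R_\xi=(Q_\xi(y)+i)^{-1}$.

Finally, since $\cH$ is separable, $\mathcal M$ is generated by countably many of the operators $\Gamma$, $\pi(g)$ and $(Q(y)+i)^{-1}$. Because $\mathcal Z$ is maximal abelian in $\mathcal M'$, the fibers of these operators act irreducibly on almost every $\cH_\xi$ \cite[Sec.~8.5]{Di}.
\end{proof}

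\section{Current groups, diffeomorphism groups and the Virasoro group}\label{sec-appl}

In this section $M$ is a compact manifold without boundary. If $K$ is a finite dimensional Lie group and $s>\frac12\dim M$ is an integer, then the Sobolev maps form a Banach--Lie group $H^s(M,K)$ in which $C^\infty(M,K)$ is dense. For Heisenberg groups, an extension result of the following kind is due to Hegerfeldt \cite{He}.

\begin{theorem}
Every continuous factor representation of $G=C^\infty(M,K)^\circ$, and in particular every irreducible continuous unitary representation, extends to an analytic unitary representation of $H^s(M,K)^\circ$ for some $s$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-nelson}, $\cH_p\neq\{0\}$ for some $p\in\cP(\g g)$. The space $\cV_p$ increases with $p$, so we may assume that $p$ is a multiple of an $H^s$-norm with $s>\frac12\dim M$. The projection onto $\cH_p$ lies in the center of $\pi(G)''$, and therefore $\cH_p=\cH$.

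For $v\in\cV_p$ we have $\|\pi(\exp x)v-v\|\leq p(x)\|\nabla v\|_\HS$. An element of $G$ which is $H^s$-close to $\mathbf 1$ is the exponential of an $H^s$-small element of $\g g$. Hence $\pi$ is continuous for the $H^s$-topology, and it extends to a continuous unitary representation $\overline\pi$ of $H^s(M,K)^\circ$. By \eqref{eq-main}, the series $\sum_n\frac1{n!}\dd\pi(x)^nS_p$ extends to an analytic function on a ball in $\g g_p$. By continuity this function equals $\overline\pi(\exp x)S_p$. Thus the dense subspace $S_p\cH$ consists of analytic vectors for $\overline\pi$.
\end{proof}

Now let $M$ be real analytic. The Lie algebra $\g g$ of the group $\Diff(M)$ of smooth diffeomorphisms consists of the smooth vector fields. The exponential map is the time one flow, and $\Ad(g)x=g_*x$. We denote the subalgebra of real analytic vector fields by $\g g^\omega$.

The \emph{Virasoro group} $\Vir$ consists of the pairs $(a,g)$, where $a\in\R$ and $g$ is a diffeomorphism of $\R$ which commutes with translation by $2\pi$. The product is
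\[
(a,g)(b,h)=\Big(a+b+\int_0^{2\pi}\log(g'\circ h)\,d\log h',\ g\circ h\Big).
\]
Its Lie algebra $\g g$ consists of the pairs $(b,x)$ with $b\in\R$ and $x\in C^\infty(S^1,\R)$, and $\g g^\omega$ denotes the subalgebra of pairs with $x$ real analytic. Differentiating the product gives
\begin{equation}\label{eq-virad}
\Ad(a,g)(b,x)=\Big(b+\int_0^{2\pi}(2u''-u'^2)\,x\,d\theta,\ g_*x\Big),\quad\text{where }u=\log g'.
\end{equation}
It also shows that the curve $(a_t,g_t)=\exp(t(b,x))(a,g)$ satisfies
\begin{equation}\label{eq-vircentre}
\frac{da_t}{dt}=b+\int_0^{2\pi}(x'\circ g_t)\,d\log g_t',\qquad
\frac{d^2a_t}{dt^2}=\int_0^{2\pi}\big((xx'')\circ g_t\big)\,d\log g_t'.
\end{equation}

\begin{theorem}\label{thm-diff}
Let $G$ be $\Diff(M)$ or $\Vir$, and let $(\pi,\cH)$ be a continuous unitary representation of $G$. Let $\mathscr D$ be the space of all $v\in\cH$ with the following property: for every finite set $F\sseq\g g^\omega$ there exists a $C>0$ such that
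\[
v\in\cD\big(\dd\pi(x_1)\cdots\dd\pi(x_n)\big)\quad\text{and}\quad
\|\dd\pi(x_1)\cdots\dd\pi(x_n)v\|\leq C^{n+1}n!
\]
for all $n$ and all $x_1,\ldots,x_n\in F$. Then $\mathscr D$ is dense in $\cH$, and $\dd\pi$ restricts to a representation of $\g g^\omega$ on $\mathscr D$.
\end{theorem}

\begin{proof}
\emph{Step 1: the hypotheses of Proposition \ref{prop-dense}.} Let $\iota:M\to\R^d$ be a smooth embedding. The sets $\{g:\|\iota\circ g-\iota\|_{H^r}<\eps\}$, where $\eps>0$ and $r>\frac12\dim M$ is an integer, form a base of identity neighborhoods in $\Diff(M)$. Set
\[
\psi(g)=\chi\big(\eps^{-2}\|\iota\circ g-\iota\|_{H^r}^2\big).
\]
For $g_t=\exp(tx)\circ g$, the first two derivatives of $\iota\circ g_t$ are $(x\iota)\circ g_t$ and $(x(x\iota))\circ g_t$. Wherever $\psi(g_t)$ is not locally constant, $\iota\circ g_t$ lies in a fixed bounded subset of $H^r$. On such a set, Moser's composition estimate \cite[Chap.~13, Sec.~3]{Ta} gives $\|f\circ g_t\|_{H^r}\leq C\|f\|_{C^r}$ for $f\in C^\infty(M)$. The second derivative of $\psi(g_t)$ is therefore bounded by $C\|x\|_{C^{r+1}}^2$. Thus $\Diff(M)$ has Hunt functions.

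For $\Vir$ we use
\[
\psi(a,g)=\chi\big(\eps^{-2}(a^2+\|g-\mathrm{id}\|_{H^r}^2)\big)
\]
with $r\geq3$ and $\eps$ small. Wherever this function is not locally constant, $g'\geq\frac12$ and $g''$ is uniformly bounded. The same argument, together with \eqref{eq-vircentre}, gives \eqref{eq-hunt}.

The group $\Diff(M)$ has the Trotter property, and so does the universal cover of $\Diff(S^1)^\circ$. The first formula in \eqref{eq-vircentre} is linear in $(b,x)$ and continuous in $g_t$. Up to an error which tends to zero, it expresses the central coordinate of a Trotter product as a Riemann sum for the central coordinate of the expected limit. Hence $\Vir$ also has the Trotter property.

\emph{Step 2: the seminorms.} Choose a real analytic Riemannian metric $m$ on $M$, which is possible by the Morrey--Grauert embedding theorem. For any metric $\gamma$, with Levi-Civita connection $D_\gamma$, and any integer $s\geq0$, set
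\[
\beta_\gamma^s(x,y)=\sum_{k=0}^s\int_M\gamma(D_\gamma^kx,D_\gamma^ky)\,d\mathrm{vol}_\gamma.
\]
Put $p_s(x)^2=\beta_m^s(x,x)$. For $\Vir$ take $M=S^1$ and put $p_s(b,x)^2=b^2+\beta_m^s(x,x)$. These increasing Hilbert norms define the nuclear topology of $\g g$, and every $\Ad(g)$ is $p_s$-bounded. By Step 1 and Proposition \ref{prop-dense}, the union of the spaces $S_{p_s}\cH$ is dense in $\cH$.

\emph{Step 3: admissible sets.} Fix $s$ and a finite set $F\sseq\g g^\omega$. We claim that $\eta F$ is $p_s$-admissible for small $\eta>0$. First let $G=\Diff(M)$. By naturality,
\[
\beta_m^s(g_*x,g_*y)=\beta_{g^*m}^s(x,y).
\]
Hence $c(g)^{-1}=\Ad(g^{-1})^*\Ad(g^{-1})$ is the operator which represents the form $\beta^s_{(g^{-1})^*m}$ with respect to $\beta_m^s$. In local coordinates, the coefficients of $\beta_\gamma^s$ are polynomials in $\gamma^{-1}$, in $\sqrt{\det\gamma}$, and in the derivatives of $\gamma$ of order at most $s$. Thus $\gamma\mapsto\beta_\gamma^s$ extends to a holomorphic map from a $C^s$-neighborhood of $m$ in the complex symmetric $2$-tensors to the bounded bilinear forms on $\g g_{p_s}^\C$.

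The metric $m$ and the elements of $F$ extend holomorphically to a neighborhood $\Omega$ of $M$ in a complexification. Let $\Omega'$ be a relatively compact neighborhood of $M$ in $\Omega$. Suppose that $x_i\in\eta F$ and that $t\in\C^n$ satisfies $\sum|t_i|<1$. Consider the composition of complex time flows
\[
\Phi_t=\exp(-t_nx_n)\circ\cdots\circ\exp(-t_1x_1).
\]
It moves each point of $\Omega'$ along a path of length at most $C\eta$, where $C$ does not depend on $n$. For small $\eta$, it is therefore a holomorphic map $\Omega'\to\Omega$ which depends holomorphically on $t$. By Cauchy's inequalities, $\Phi_t|_M$ is within $O(\eta)$ of the inclusion in each $C^k$-norm, uniformly in $n$, the $x_i$ and $t$. Consequently, the form $\beta_\gamma^s$ with $\gamma=(\Phi_t^*m)|_M$ is represented by an operator $A(t)$ which is holomorphic in $t$, and $\|A(t)-1\|\leq\frac13$ if $\eta$ is small. Then $A(t)^{-1}$ is the required extension of $c$, and $\|A(t)^{-1}-1\|\leq\frac12$.

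For $\Vir$ the form also involves the linear functional of $x$ which appears in \eqref{eq-virad}, with $\Phi_t$ in place of $g$. This functional depends holomorphically on $\Phi_t$ in the $C^3$-norm, and its norm is $O(\eta)$. The claim follows in the same way.

By the claim and Theorem \ref{thm-reg}, we have $S_{p_s}\cH\sseq\mathscr D$ for every $s$. Step 2 now shows that $\mathscr D$ is dense.

\emph{Step 4: the action of $\g g^\omega$.} Enlarging $F$ in the definition shows that $\mathscr D$ is invariant under $\dd\pi(\g g^\omega)$. Linearity follows from Lemma \ref{lem-known}(i). For $v\in\mathscr D$, $w\in\cV_{p_s}$ and $x,y\in\g g^\omega$, differentiate the identity
\[
\la\dd\pi(y)v,\pi(\exp(-tx))w\ra=-\la\pi(\exp(tx))v,\dd\pi(\Ad(\exp(tx))y)w\ra
\]
at $t=0$. We obtain $\la[\dd\pi(x),\dd\pi(y)]v,w\ra=\la\dd\pi([x,y])v,w\ra$. As $s$ varies, these vectors $w$ form a dense set, which proves the bracket relation.
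\end{proof}

\begin{remark}
One cannot replace $\g g^\omega$ by $\g g$ in Theorem \ref{thm-diff}. Consider the action of $\Diff(S^1)^\circ$ on square integrable half-densities. If $v$ is analytic for every smooth vector field, then $(v\circ g)\sqrt{g'}$ is a real analytic function for every $g$. This function equals $v$ whenever $g$ is the identity on some interval, which forces $v=0$.
\end{remark}

\appendix

\section{Sharpness of the Hilbert--Schmidt condition}\label{app}

In this appendix a bounded operator between real Hilbert spaces is regarded as a morphism of their additive groups. Part (ii) below is the classical converse to Sazonov's theorem.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(i)] For every $r>2$ there exist an injective operator $T$ on $\ell^2$ in the Schatten class of order $r$ and a continuous unitary representation $\pi$ of $\ell^2$ such that $\pi\circ T$ has no nonzero smooth vector.
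\item[(ii)] Let $T:E\to F$ be a bounded operator between separable real Hilbert spaces which is not Hilbert--Schmidt. Then there exists a continuous unitary representation $\pi$ of $F$ on a separable Hilbert space such that $\pi\circ T$ is not a direct integral of continuous irreducible representations.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $\frac1r<\alpha<\frac12$ and set $Te_j=j^{-\alpha}e_j$. Let $\xi_j$ be independent random variables on a probability space $\Omega$, where $\xi_j$ takes each of the values $\pm\sqrt j$ with probability $\frac1{2j}$ and vanishes otherwise. They are orthonormal in $L^2(\Omega)$. Therefore multiplication by $\exp(i\sum_jx_j\xi_j)$ defines a continuous unitary representation $\pi$ of $\ell^2$ on $L^2(\Omega)$.

Put $A_j=\{\xi_j\neq0\}$. If $v$ is a smooth vector for $\pi\circ T$, then for every $n$ the numbers
\[
\|\dd\pi(Te_j)^nv\|^2=j^{n(1-2\alpha)}\int_{A_j}|v|^2
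\]
are bounded in $j$. Taking $n$ with $n(1-2\alpha)\geq2$, we obtain $\sum_j\int_{A_j}|v|^2<\infty$. By the Borel--Cantelli lemma, almost every point of $\Omega$ lies in infinitely many $A_j$. Hence $v=0$.

(ii) Let $\pi$ be the GNS representation of the positive definite function $e^{-\|x\|^2/2}$ on $F$. If $\pi\circ T$ were a direct integral of continuous characters of $E$, then $e^{-\|Tx\|^2/2}$ would be the Fourier transform of a Borel probability measure on $E$. This measure would be Gaussian with covariance $T^*T$. The covariance of a Gaussian measure on a Hilbert space is of trace class, so $T$ would be Hilbert--Schmidt.
\end{proof}

\end{document}
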